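\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=3cm,bottom=2cm,right=2cm,left=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fil}{\operatorname{fil}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[On a remark of Ramanujan]{On a remark of Ramanujan:\\ Finiteness of congruence families, and the problem of Gordon and Hughes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A congruence family for a modular form $\sum a(n)q^n$ asserts that $a(\ell^\alpha n)$ is divisible by $\ell^\beta$, with $\beta$ growing linearly in $\alpha$. We prove that a fixed form of weight at most $1$ with a pole at a cusp has families of a given rate of growth at only finitely many primes $\ell$. The level is arbitrary, and the weight may be integral or half-integral. In integral weight we obtain $\beta\le C\alpha/\ell$. Earlier finiteness theorems concern the case $\alpha=1$. We also settle the problem of Gordon and Hughes on partitions into distinct parts. We give the analogue modulo powers of $11$ of their congruence modulo powers of $7$, and we show that $5$ is the only prime $\ell\ge5$ with a family of any rate.
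\end{abstract}

\maketitle

\section{Introduction}

When Ramanujan announced his congruences for $p(n)$ modulo powers of $5$, $7$ and $11$, he \cite{Ramanujan} added a negative remark:
\begin{quote}
\textit{``It appears that there are no equally simple properties for any moduli involving primes other than these three.''}
\end{quote}

Congruence families have since been found for a great many partition functions with modular generating functions, each time at a few small primes. In this paper we show that this scarcity is forced. For a fixed generating function of weight at most $1$, the largest possible rate of a family modulo powers of $\ell$ tends to $0$ as $\ell$ grows. No condition is placed on the genus or the cusp count of the associated modular curve. For the distinct partition function we go further, and determine the primes $\ell\ge5$ exactly.

\subsection{Background}

By the work of Ramanujan, Watson \cite{Watson} and Atkin \cite{Atkin}, the condition $24n\equiv1\pmod{\ell^\alpha}$ implies $\ell^\beta\mid p(n)$, where $\beta=\alpha$ for $\ell\in\{5,11\}$ and $\beta=\lfloor\alpha/2\rfloor+1$ for $\ell=7$. Let $Q(n)$ count the partitions of $n$ into distinct parts. R{\o}dseth \cite{Rodseth}, and Gordon and Hughes \cite{Gordon}, proved that
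\begin{equation}\label{rodseth}
24n\equiv-1\pmod{5^\alpha}\quad\Longrightarrow\quad Q(n)\equiv0\pmod{5^{\lfloor(\alpha-1)/2\rfloor}}.
\end{equation}
Gordon and Hughes also related $Q(49n+2)$ to $Q(n)$ modulo powers of $7$. They left the prime $11$ open because $\mathrm{X}_0(22)$ has genus $2$. Recently Banerjee and Smoot \cite{BS} obtained the first family on this curve, with $\beta=\lceil\alpha/2\rceil$, for the $2$-elongated plane partition function. They report that a search for a family for $Q(n)$ itself found nothing.

For a fixed prime the general picture is now well understood. Folsom, Kent and Ono \cite{FKO} and Boylan and Webb \cite{BW} described the $\ell$-adic behavior of $p(n)$. For forms with an eta quotient multiplier, Wang \cite{Wang1} proved that the best exponent $\beta$ is a linear function of $\alpha$ up to an eventually periodic error. He also proved that its rate of growth, if positive, is $\gg1/\ell$.

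Much less is known when the form is fixed and the prime varies. Kiming and Olsson \cite{KO} and Ahlgren and Boylan \cite{AB} confirmed Ramanujan's remark for progressions of modulus $\ell$. Finiteness theorems for such progressions were then proved for classes of eta quotients by Sinick \cite{Sinick} and Dewar \cite{Dewar}, and in half-integral weight by Choi \cite{Choi} and Wang \cite{Wang2}. These results concern $\alpha=1$. They do not control families, because a family need not begin at $\alpha=1$: already \eqref{rodseth} is empty until $\alpha=3$.

Our main result is uniform in $\alpha$. Let $f=\sum a(n)q^n$ have coefficients in a number field, let $v$ be any valuation of that field with $v(\ell)=1$, and put
\[
\beta_\ell(\alpha):=\inf_{n\in\Z}v\bigl(a(\ell^\alpha n)\bigr).
\]

\begin{theorem}\label{main}
Let $f$ be a weakly holomorphic modular form on $\Gamma_1(N)$, of weight $k\in\frac12\Z$ with $k\le1$, which has a pole at some cusp.
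\begin{enumerate}
\item If $k\in\Z$, there is a constant $C=C(f)$ such that $\beta_\ell(\alpha)\le C\alpha/\ell$ for all primes $\ell>C$ and all $\alpha\ge1$.
\item If $k\notin\Z$ and $\varepsilon>0$, there is a constant $C=C(f,\varepsilon)$ such that $\beta_\ell(\alpha)\le\varepsilon\alpha$ for all primes $\ell>C$ and all $\alpha\ge1$.
\end{enumerate}
In particular, for each $c>0$, only finitely many primes $\ell$ admit a family $a(\ell^\alpha n)\equiv0\pmod{\ell^\beta}$ with $\beta\ge c\alpha-O_\ell(1)$.
\end{theorem}

After the substitution $\tau\mapsto24\tau$, the theorem applies to every nonconstant eta quotient of weight at most $0$. This includes colored partitions, regular partitions, overpartitions, all the elongated plane partition functions, and all the functions in the conjectures of \cite{BS}. By Wang's lower bound, the rate in (1) cannot be lowered by more than a constant factor for these forms without excluding families altogether. The theorem fails in every integral weight $k\ge2$. Indeed, if $g$ has weight $2-k$, then $(q\,d/dq)^{k-1}g$ has weight $k$ and satisfies $\beta_\ell(\alpha)\ge(k-1)\alpha$ for all large $\ell$.

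For $Q(n)$ we exclude families of every rate, and we find what takes their place at $11$.

\begin{theorem}\label{GH}
\leavevmode
\begin{enumerate}
\item For every prime $\ell\ge7$ and every $\alpha\ge1$, there is an $n$ with $24n\equiv-1\pmod{\ell^\alpha}$ and $\ell\nmid Q(n)$.
\item There is a unit $\lambda\in\Z_{11}^\times$ such that, whenever $\alpha\ge1$ and $24n\equiv-1\pmod{11^\alpha}$,
\[
Q(121n+5)\equiv\lambda\,Q(n)\pmod{11^{\lfloor(\alpha-1)/2\rfloor}}.
\]
\end{enumerate}
\end{theorem}

Part (2) is an explicit recurrence of the kind whose existence is proved in \cite[Theorem C]{Wang1}. It has only two terms because a certain form of weight $4$ is non-ordinary at $11$.

\subsection{Small slopes and difficulty of the proof}

The rate of a family is a slope of Atkin's operator $U=U_\ell$, that is, the valuation of one of its eigenvalues. The classical filtration argument shows that $Uf\not\equiv0\pmod\ell$. It cannot simply be iterated: in integral weight, $Uf$ lies modulo $\ell$ in a space whose dimension is proportional to $\ell$, and $U$ may be nilpotent on a large part of that space. We do not bound this part. We show instead that if it is large, then it has very small slopes.

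Let $R$ be the ring of Witt vectors of $\overline{\mathbb F}_\ell$, and let $M_w$ be the module of holomorphic forms of weight $w$ on $\Gamma(N)$ with coefficients in $R$. Let $E:=E_{\ell-1}\equiv1\pmod\ell$. For $k\in\Z$ define the modules of $q$-series
\[
A_i:=E^{-i}M_{k+i(\ell-1)}\quad(i\ge1),\qquad
L:=\Bigl\{\,\sum_{m\ge0}\ell^mg_m:\ g_0\in A_1,\ g_m\in A_{2m}\text{ for }m\ge1\Bigr\}.
\]

\begin{theorem}\label{split}
Let $k\le1$ be an integer, $N\ge3$, $\ell\nmid N$ and $\ell\ge11-k$. There is a $U$-stable decomposition $L=L_0\oplus L_1$, with $L_0$ free of finite rank, such that:
\begin{enumerate}
\item every element of $L_1$ is $\equiv0\pmod\ell$, and $UL_1\subseteq\ell L_1$;
\item $v\bigl(\det(U\mid L_0)\bigr)\le s:=\dim S_{4-k}(\Gamma(N))$;
\item if $g\in L_0$ and $g\equiv0\pmod{\ell^\beta}$, then $Ug\in\ell^\beta L_0$.
\end{enumerate}
\end{theorem}

The rank of $L_0$ grows with $\ell$, but the sum of its slopes stays below $s$. A congruence for $f$ is inherited by all its Hecke translates, and $\gg\ell$ of these are independent in $L_0$. They must share the bounded total $s$, and this gives Theorem \ref{main}(1). We reach half-integral weight by interpolating the Shimura lift.

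The lattice $L$ is built from Katz expansions \cite{Katz1}, and similar lattices appear in \cite{Wang1}. Slopes in $(0,1)$ are known to be tied to non-ordinary forms of low weight, by work of Buzzard and Gee \cite{BG} and of Bergdall and Pollack \cite{BP}. What we need is a bound independent of $\ell$ together with an integral splitting of Hodge--Newton type. Both come from one computation modulo $\ell^2$, Lemma \ref{key}.

\subsection{Outline}

Section \ref{spaces} collects the facts we use about forms modulo $\ell$, and shows that $U$ preserves $L$. Section \ref{action} proves Theorem \ref{split}. Sections \ref{proofmain} and \ref{proofGH} prove Theorems \ref{main} and \ref{GH}. Section \ref{concl} states what remains open, and Section \ref{appen} contains a table of character values. All numerical steps can be checked by hand.

\section{The Function Spaces}\label{spaces}

\subsection{Forms modulo $\ell$}

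Fix $N\ge3$ and a prime $\ell\nmid6N$. A \emph{form} is a weakly holomorphic modular form on $\Gamma(N)$, of integral weight unless we say otherwise. We identify it with its expansion in $q^{1/N}$. Congruences are coefficientwise, and a bar denotes reduction modulo $\ell$. We write
\[
U\sum c(n)q^{n/N}:=\sum c(\ell n)q^{n/N},\qquad (Vg)(\tau):=g(\ell\tau),\qquad\theta:=q\frac{d}{dq}.
\]
We use the $q$-expansion principle and base change \cite[Sections 1.6--1.7]{Katz1} in two ways. A form divisible by $\ell^r$ at one cusp is so at every cusp. A form of weight $w\ge2$ over $R$ whose polar terms all vanish modulo $\ell^r$ is congruent modulo $\ell^r$ to an element of $M_w$.

Let $P(g):=\max_{\gamma\in\SL_2(\Z)}\bigl(-\operatorname{ord}_q(g|\gamma)\bigr)$ be the pole order of $g$. By the valence formula, a nonzero form of weight $w$ modulo $\ell$ has $12P(g)\ge-w$. For $n$ prime to $N$, the Hecke operators satisfy
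\begin{equation}\label{hecke}
(T_ng)|\gamma=T_n(g|\gamma_n),\qquad\gamma_n\equiv\mat100n\gamma\mat100n^{-1}\pmod N.
\end{equation}
Hence $P(T_ng)=nP(g)$ when $P(g)>0$. This also holds modulo $\ell$ if $\ell\nmid n$. In weight $w\ge2$ we have $T_\ell\equiv U\pmod{\ell^{w-1}}$.

The filtration $\fil(g)$ of a nonzero form modulo $\ell$ is the least weight in which its expansion occurs. All weights in which it occurs are congruent modulo $\ell-1$. The following standard rules \cite{Serre,Katz2} are statements about the supersingular points, so poles at the cusps do not affect them:
\[
\fil(E_2g)=\fil(g)+\ell+1,\qquad\fil(Vg)=\ell\fil(g),\qquad VUg=g-\theta^{\ell-1}g.
\]
If $g$ has weight $w$, then $\theta g-\frac w{12}E_2g$ has weight $w+2$. Therefore
\begin{equation}\label{theta}
\fil(\theta g)\le\fil(g)+\ell+1,\quad\text{with equality if and only if }\ell\nmid\fil(g).
\end{equation}
The next lemma is the part of the theory of theta cycles \cite{Serre,Jochnowitz} that we need.

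\begin{lemma}\label{cycle}
Let $g$ be a nonzero form modulo $\ell$.
\begin{enumerate}
\item If $\fil(g)\equiv1\pmod\ell$, then $\fil(Ug)=\ell+(\fil(g)-1)/\ell$.
\item If $g$ has weight $w$ with $3-\ell\le w\le1$, and $Ug=0$, then $\theta^{1-w}g$ is a nonzero form of weight $3-w-\ell$. In particular, $12P(g)\ge\ell+w-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), equality holds in \eqref{theta} for $\ell-1$ steps, so $\fil(VUg)=\fil(g)+\ell^2-1$.

In (2), Bol's identity shows that $h:=\theta^{1-w}g$ has weight $2-w$. We have $\theta^{\ell-2+w}h=g$, so $h\ne0$. If $\fil(h)=2-w$, then equality holds in \eqref{theta} at each of these $\ell-2+w\ge1$ steps. This gives $\fil(g)>w$, which is absurd. The last claim follows from $P(h)\le P(g)$.
\end{proof}

\subsection{Interpolation in the weight}

Call a function $x$ on $\Z_{\ge0}$, with values in $R$ or in $q$-series over $R$, \emph{regular} if its $j$-th forward difference is divisible by $\ell^j$ for every $j$. Regularity can be checked coefficient by coefficient. Sums and products of regular functions are regular, and so is $\xi\mapsto u^\xi$ when $u\equiv1\pmod\ell$. Since the $r$-th difference vanishes modulo $\ell^r$, a regular function satisfies
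\begin{equation}\label{interp}
x(0)\in\Z x(\xi_0)+\Z x(\xi_0+1)+\dots+\Z x(\xi_0+r-1)\pmod{\ell^r}\qquad\text{for every }\xi_0\ge0.
\end{equation}
We combine this with a trace argument in the manner of Serre \cite[Section 3]{Serre}.

\begin{lemma}\label{trace}
Let $n\ge0$, $r\ge1$ and $w\ge n+2r$. Let $g$ be a form over $R$ of weight $w+n(\ell-1)$ with $NP(g)<\ell$. Then $U(g/E^n)$ is congruent modulo $\ell^r$ to an element of $M_w$.
\end{lemma}

\begin{proof}
The function $H:=\eta(\tau)^{2\ell}/\eta(\ell\tau)^2\equiv1\pmod\ell$ has weight $\ell-1$ on $\Gamma_0(\ell)$. Expand $E^{-n}=H^{-n}\bigl(1+(E/H-1)\bigr)^{-n}$. This gives $g/E^n\equiv G\pmod{\ell^r}$, where $G$ is an integer combination of the functions $gE^tH^{-n-t}$ with $0\le t<r$.

Choose $\mat{\ell a}bcd\in\Gamma(N)$ and put $\sigma:=\mat abc{\ell d}$. The trace of $\ell^{-1}G(\tau/\ell)$ down to $\Gamma(N)$ is the form of weight $w$
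\[
G':=UG+\ell^{w-1}(G|\sigma)(\ell\tau).
\]
Now $H|\sigma=\pm\ell\,\eta(\tau)^{2\ell}/\eta(\tau/\ell)^2$. So the second term has valuation at least $w-1-(n+r-1)\ge r$, and $U(g/E^n)\equiv G'\pmod{\ell^r}$.

For a large multiple $j$ of $\ell^r$ we then have $G'E^j\equiv T_\ell(gE^{j-n})\pmod{\ell^r}$. By \eqref{hecke} and $NP(g)<\ell$, the right side has no polar terms modulo $\ell^r$ at any cusp. The same is therefore true of $G'$.
\end{proof}

From here to the end of Section \ref{action} we assume the hypotheses of Theorem \ref{split}. The modules $A_i$ are nested and saturated in $R[[q^{1/N}]]$. So a series lies in $L$ exactly when, for every $\mu\ge0$, it is congruent modulo $\ell^{\mu+1}$ to an element of $A_{\max(1,2\mu)}$. In particular $L$ is closed. The next lemma is a version of Dwork's estimate \cite[Section 3.11]{Katz1}.

\begin{lemma}\label{dwork}
For every $m\ge0$ we have $\ell^mUA_{4m+4}\subseteq L$. Moreover, $Ug\in L$ for every form $g$ over $R$ of weight $k$ with $NP(g)<\ell$.
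\end{lemma}

\begin{proof}
Let $g\in A_{4m+4}$, or let $g$ be as in the second claim and $m=0$. Given $\mu\ge m$, put $r:=\mu-m+1$ and $\xi_0:=\max(1,\mu)$. For $\xi\ge\xi_0$ we have
\[
k+\xi(\ell-1)\ge4\mu+6\ge(4m+4)+2r.
\]
By Lemma \ref{trace}, the regular function $x(\xi):=E^{-\xi}U(gE^\xi)$ then lies in $A_\xi$ modulo $\ell^r$. By \eqref{interp}, $Ug=x(0)$ lies in $A_{\xi_0+r-1}\subseteq A_{\max(1,2\mu)}$ modulo $\ell^r$. Multiply by $\ell^m$.
\end{proof}

\section{Action of the $U$ Operator}\label{action}

\subsection{A computation modulo $\ell^2$}

Put $B:=\overline M_{k+\ell-3}$, so that $UB\subseteq B$. Since $k-2<0$, every nonzero $h\in B$ has filtration $k+\ell-3$. Thus $E_2h\in\overline A_2\setminus\overline A_1$, and $\theta h\equiv\frac{k-3}{12}E_2h$ modulo $\overline A_1$. It follows that $\theta$ is injective on $B$ and that
\begin{equation}\label{sum}
\overline A_1\oplus\theta B=\overline A_1\oplus E_2B\subseteq\overline A_2 .
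\end{equation}
Let $\omega$ be the Hodge bundle on $\mathrm X(N)$. By Riemann--Roch,
\begin{equation}\label{RR}
\dim\overline A_2-\dim\overline A_1-\dim B=(2-k)\deg\omega+\operatorname{genus}(\mathrm X(N))-1=s.
\end{equation}

\begin{lemma}\label{key}
Let $g\in A_2$. Then $\overline g\in\theta B$ if and only if $Ug\equiv0\pmod\ell$ and $\overline{Ug/\ell}\in\overline A_1+\theta B$.
\end{lemma}

\begin{proof}
Write $E/VE=1+\ell\rho$. By the von Staudt--Clausen theorem, $E\equiv1-2\ell\sum\sigma_{\ell-2}(n)q^n\pmod{\ell^2}$. Hence
\[
\theta\rho\equiv-2\sum_{\ell\nmid n}\sigma_1(n)q^n\equiv\frac{E_2-VE_2}{12}\pmod\ell.
\]
By Lemma \ref{trace} with $n=1$ and $r=2$, the series $E^{-1}U(gE)=Ug+\ell U(g\rho)$ lies in $A_1$ modulo $\ell^2$. Suppose that $\overline g=\theta h$ for some series $h$. Then $Ug\equiv0\pmod\ell$. Since $U\theta=0$ modulo $\ell$, we obtain
\begin{equation}\label{second}
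\overline{Ug/\ell}\equiv-U(\overline\rho\,\theta h)=U(h\,\theta\overline\rho)=\frac{U(E_2h)-E_2\,Uh}{12}\pmod{\overline A_1}.
\end{equation}
If $h\in B$, then $U(E_2h)\in U\overline A_2\subseteq\overline A_1$ by Lemma \ref{dwork}. With \eqref{sum}, this proves one direction.

Conversely, suppose that $U\overline g=0$ and $\overline{Ug/\ell}\equiv-\frac1{12}E_2h_0\pmod{\overline A_1}$ with $h_0\in B$. Set
\[
h:=\theta^{\ell-2}\overline g+Vh_0 .
\]
Then $\theta h=\overline g$ and $Uh=h_0$. So \eqref{second} gives $U(E_2h)\in\overline A_1$.

Assume that $h\notin B$. The form $h$ is holomorphic, its weight is $\equiv k-2\pmod{\ell-1}$, and $\fil(h)<\ell(\ell+1)$. We have $\fil(h)+\ell+1>k+2(\ell-1)$ and $\theta h\in\overline A_2$, so \eqref{theta} forces $\ell\mid\fil(h)$. The only possibility is $\fil(h)=\ell(k+\ell-3)$. Then $\fil(E_2h)=\ell(k+\ell-2)+1$, and Lemma \ref{cycle}(1) gives $\fil(U(E_2h))=k+2(\ell-1)$. This contradicts $U(E_2h)\in\overline A_1$. Hence $h\in B$.
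\end{proof}

\subsection{The splitting}

\begin{proof}[Proof of Theorem \ref{split}]
For $m\ge2$ choose complements $A_{2m}=A_{2m-2}\oplus C_m$. Let $Y$ be the module of sums $\sum_{m\ge2}\ell^mc_m$ with $c_m\in C_m$, and let $L':=\{g\in L:g\equiv0\pmod\ell\}$. Then
\[
L=(A_1+\ell A_2)\oplus Y,\qquad L'=\ell A_2\oplus Y,\qquad L/L'=\overline A_1 .
\]
Both $L$ and $L'$ are torsion-free and $\ell$-adically complete. Lemma \ref{dwork} gives $UA_2\subseteq L$ and $UY\subseteq\ell^2L$. So $U$ preserves $L$, and we have two maps $L'\to L$, namely $\varphi:=U/\ell$ and the inclusion $\iota$.

We compare these maps modulo $\ell$. Write $\widetilde Y:=Y/\ell Y$, and identify $L'/\ell L'$ with $\overline A_2\oplus\widetilde Y$ by dividing the first summand by $\ell$. Put
\[
X':=\theta B\oplus\widetilde Y\subseteq L'/\ell L',\qquad X:=\iota(X')\subseteq L/\ell L .
\]
The kernel of $\iota$ on $L'/\ell L'$ is $\overline A_1$, so $\iota:X'\to X$ is bijective by \eqref{sum}. By \eqref{RR}, both $X'$ and $X$ have codimension $\dim\overline A_1+s$. An element $g\in L$ has its class in $X$ exactly when $g\in L'$ and $\overline{g/\ell}\in\overline A_1+\theta B$. Since $\varphi$ kills $\widetilde Y$, Lemma \ref{key} says that $\varphi^{-1}(X)=X'$. Thus $\varphi$ induces a bijection between the quotients by $X'$ and by $X$.

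Now let $y\in R^\times$ avoid finitely many residue classes. Then $\varphi-y\iota$ is bijective on $\widetilde Y$, from $X'/\widetilde Y$ to $X/\widetilde Y$, and between the two quotients. So it is bijective modulo $\ell$, and hence bijective. Define $\Phi:=\iota\circ(\varphi-y\iota)^{-1}$. This endomorphism of $L$ commutes with $U$ and satisfies
\begin{equation}\label{resolvent}
\Phi L=L',\qquad U\Phi=\ell(1+y\Phi).
\end{equation}
On $L/\ell L$ it maps $X$ bijectively to itself, and it acts by a scalar on the subspace $\widetilde Y$ of finite codimension. It therefore satisfies a polynomial equation over a finite field, and $\Phi^{n!}$ converges to an idempotent on $L$. Let $L_1$ be the image of this idempotent and $L_0$ its kernel. Both are $U$-stable. The map $\Phi$ is bijective on $L_1$ and nilpotent on $L_0/\ell L_0$.

Statement (1) follows from $L_1=\Phi L_1$ and \eqref{resolvent}.

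Since $L_0/\ell L_0$ meets $X$ trivially, $L_0$ is free of rank at most $\dim\overline A_1+s$. Also $L_0/\Phi L_0\cong L/L'$, so $v(\det(\Phi\mid L_0))=\dim\overline A_1$. As $1+y\Phi$ is invertible on $L_0$, \eqref{resolvent} gives
\[
v\bigl(\det(U\mid L_0)\bigr)=\operatorname{rank}L_0-\dim\overline A_1\le s,
\]
which is (2).

Finally, an element of $L_0$ which is $\equiv0\pmod{\ell^2}$ has its class in $X$, and so lies in $\ell L_0$. By induction, an element of $L_0$ which is $\equiv0\pmod{\ell^\beta}$, with $\beta\ge1$, lies in $\ell^{\beta-1}(L_0\cap L')$. Since $UL'\subseteq\ell L$, this proves (3).
\end{proof}

\begin{corollary}\label{count}
Let $1\le\beta\le\alpha$. The reductions $\overline g$ of those $g\in L$ with $U^\alpha g\equiv0\pmod{\ell^\beta}$ form a space of dimension at most $2s\alpha/\beta$.
\end{corollary}

\begin{proof}
By Theorem \ref{split}(1), we may replace $g$ by its component in $L_0$. By (3), we then have $U^{\alpha+1}g\in\ell^\beta L_0$. Any $d$ such elements with independent reductions are part of a basis of $L_0$. Hence $d\beta\le v(\det(U^{\alpha+1}\mid L_0))\le s(\alpha+1)$.
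\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

We may assume that $4\mid N$, and we discard finitely many primes $\ell$ whenever convenient. In particular, $v$ embeds the coefficients of $f$ in $R$, and $\ell$ is prime to $N$ and to $|(\Z/N\Z)^\times|$.

Write $f=\sum_\chi f_\chi$ according to nebentypus. The forms $U^\alpha f_\chi$ are separated by the diamond operators modulo $N$. These operators preserve the valuation of a $q$-expansion \cite[VII, Corollaire 3.12]{DR}; to apply this result, first multiply by powers of $\Delta$ and of $\vartheta:=\sum_{n\in\Z}q^{n^2}$. So each $f_\chi$ inherits the congruences of $f$. One of them has a pole, and we may assume that $f$ is a form on $\Gamma_0(N)$ with a character $\chi$. Then the Hecke operators prime to $N\ell$ commute with $U$ in integral weight, commute with $U^2$ in half-integral weight, and in both cases preserve the congruence $U^\alpha f\equiv0\pmod{\ell^\beta}$.

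\subsection{Integral weight}

For large $\ell$ we have $P(\overline f)=P(f)\ge1/N$. Consider the positive integers $n\equiv1\pmod N$ with
\[
12NnP(f)<\ell+k-3 .
\]
Their number $d$ satisfies $d\gg_f\ell$. The forms $T_n\overline f$ have distinct pole orders, so they are linearly independent. By Lemma \ref{cycle}(2), $U$ is injective on their span. By Lemma \ref{dwork}, the series $UT_nf$ are therefore $d$ elements of $L$ with independent reductions.

Let $\beta:=\min(\alpha,\beta_\ell(\alpha))$, and suppose that $\beta\ge1$. Corollary \ref{count} gives $\beta\le2s\alpha/d$. Once $d>2s$, this forces $\beta<\alpha$. So $\beta_\ell(\alpha)=\beta\le2s\alpha/d$, which proves (1).

\subsection{Interpolating the Shimura lift}

Now let $k=\kappa+\frac12$ with $\kappa\le0$. In the rest of this section, $A_i$, $L$ and $s$ refer to the integral weight $2\kappa$.

Fix a prime $p\equiv1\pmod{8N}$. In weight $j+\frac12$, the operator $T:=T_{p^2}$ acts on coefficients by
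\begin{equation}\label{Tp2}
c(n)\longmapsto c(p^2n)+\leg npp^{j-1}c(n)+p^{2j-1}c(n/p^2).
\end{equation}
By the analogue of \eqref{hecke}, the same formula holds at every cusp. So $T$ multiplies a positive pole order by $p^2$, and $T-1-p^{2j-1}$ kills all constant terms. Likewise, for $j\ge2$, each cusp expansion of $T_{\ell^2}g$ is congruent modulo $\ell^{j-1}$ to a root of unity times $U^2$ of a cusp expansion of $g$.

The function $\vartheta$ is an eta quotient, so it vanishes only at cusps, also modulo $\ell$. Multiplication by $\vartheta$ identifies the cusp forms of weight $j+\frac12$ with the sections of $\omega^{j+1}$ vanishing on a fixed cuspidal divisor. Hence, for $j$ large in terms of $N$, a form which is cuspidal modulo $\ell^r$ is congruent modulo $\ell^r$ to a cusp form with the same character.

Let $G=\sum c(n)q^n$ be a cusp form of weight $j+\frac12\ge\frac72$ on $\Gamma_0(N)$ with character $\chi$, and let $t\ge1$ be squarefree. By Shimura \cite{Shimura} and Niwa \cite{Niwa},
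\begin{equation}\label{shimura}
\Sh_tG:=\sum_{n\ge1}\ \sum_{d\mid n}\chi(d)\leg{(-1)^jt}{d}d^{j-1}c(tn^2/d^2)\,q^n
\end{equation}
is a cusp form of weight $2j$ on $\Gamma_0(N/2)$ with character $\chi^2$. For any series $G$ and any $j\in\Z$, let $\Sh_t^*G$ be the same expression with the terms $\ell\mid d$ omitted. We have the formal identities
\[
\Sh_t^*T=T_p\Sh_t^*,\qquad\Sh_t^*U^2=U\Sh_t^* .
\]
If $\Sh_t^*G\equiv0\pmod\ell$ for all $t$, then $c(n)\equiv0\pmod\ell$ for all $n\ge1$, by induction on the square part of $n$.

Ramsey \cite{Ramsey} has interpolated the Shimura lift on eigenforms. We need an integral statement for forms which are not eigenforms.

\begin{lemma}\label{lift}
Let $g$ be a form over $R$ of weight $k$ on $\Gamma_0(N)$ with character $\chi$, and suppose that $Np^2P(g)<\ell$. Put $g_0:=(T-1-p^{2\kappa-1})g$. If $\ell$ is large in terms of $N$, $k$ and $p$, then $\Sh_t^*(U^4g_0)\in L$ for every $t$.
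\end{lemma}

\begin{proof}
Put $j(\xi):=\kappa+\xi(\ell-1)$. With $T$ and $\Sh_t^*$ taken in weight $j(\xi)+\frac12$, define
\[
G_\xi:=U^2\bigl(T-1-p^{2j(\xi)-1}\bigr)(gE^\xi),\qquad x(\xi):=E^{-2\xi}\Sh_t^*G_\xi .
\]
The parity of $j(\xi)$ is constant. So \eqref{Tp2} and \eqref{shimura} show that $x$ is regular.

Let $\xi\ge r\ge1$, so that $j(\xi)-1\ge r$. Modulo $\ell^r$ we may replace $U^2$ by $T_{\ell^2}$ in $G_\xi$. The result has no polar or constant terms modulo $\ell^r$ at any cusp, so $G_\xi$ is congruent to a cusp form. We may also replace $\Sh_t^*$ by $\Sh_t$. Hence $x(\xi)$ lies in $A_{2\xi}$ modulo $\ell^r$.

By \eqref{interp} with $\xi_0=r$, the series $x(0)$ lies in $A_{4r-2}$ modulo $\ell^r$ for every $r$. Thus $x(0)=\sum_{m\ge0}\ell^mx_m$ with $x_m\in A_{4m+2}$. Lemma \ref{dwork} now gives $\Sh_t^*(U^4g_0)=Ux(0)\in L$.
\end{proof}

We also need the following statement over $\mathbb C$. For rational coefficients, compare Choi \cite{Choi}, as quoted in \cite[Theorem 2.4]{Wang2}.

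\begin{lemma}\label{bessel}
Let $g=\sum b(n)q^n$ and $h=\sum c(n)q^n$, with $n\in\frac1N\Z$, be forms over $\mathbb C$ of weights $k$ and $3-k$. If $g$ has a pole, then $c(n)^2\ne n^{3-2k}b(n)^2$ for some $n>0$.
\end{lemma}

\begin{proof}
In the circle method (see \cite{Zuckerman}), a polar term $q^{-m}$ of a form of weight $w$ at the cusp $a/c$ contributes a nonzero constant times
\[
e^{-2\pi ina/c}\,n^{(w-1)/2}I_{1-w}(4\pi\sqrt{mn}/c)
\]
to the coefficient of $q^n$. The largest value $\mu$ of $4\pi\sqrt m/c$ is attained at finitely many $a/c$ modulo $N$, and these give distinct characters of $\frac1N\Z$. So the coefficient equals
\[
u(n)\,n^{(w-1)/2}I_{1-w}(\mu\sqrt n)+O\bigl(e^{\mu'\sqrt n}\bigr),
\]
where $\mu'<\mu$, and $u$ is periodic and not identically zero. This holds in every weight.

Suppose that $c(n)^2=n^{3-2k}b(n)^2$ for all $n>0$. Comparing growth, we see that $h$ has a pole, and that $g$ and $h$ have the same $\mu$. Restrict $n$ to a progression on which both periodic factors are constant, and that of $g$ is nonzero. With $z=\mu\sqrt n$, we find that $(I_{k-2}(z)/I_{1-k}(z))^2$ is constant up to an exponentially small error. But $I_a(z)=\frac{e^z}{\sqrt{2\pi z}}\bigl(1-\frac{4a^2-1}{8z}+O(z^{-2})\bigr)$, so this square equals $1-(3-2k)/z+O(z^{-2})$. Since $k\ne\frac32$, this is a contradiction.
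\end{proof}

\subsection{Half-integral weight}

Fix $0<\varepsilon<1$ and put $D:=\lfloor2s/\varepsilon\rfloor$. Define
\[
f_i:=T^i(T-1-p^{2\kappa-1})f\qquad(0\le i\le D+4s).
\]
These forms do not depend on $\ell$. They have no constant terms at the cusps, and their pole orders are positive and distinct. Suppose that $\ell$ is large and that $\beta_\ell(\alpha)>\varepsilon\alpha$ for some $\alpha$. We derive a contradiction in three steps.

\emph{Step 1: reduction to $\alpha=4$.} By Lemma \ref{lift}, the series $\Sh_t^*(U^4f_i)$ lie in $L$. They are killed by $U^\alpha$ modulo $\ell^{\lceil\varepsilon\alpha\rceil}$. Let $W_j$ be the span of their reductions, over all $t$ and all $i\le j$, and let $W_{-1}:=0$. Corollary \ref{count} gives $\dim W_D\le D$, so $W_{j-1}=W_j$ for some $0\le j\le D$. This space contains $W_0$ and is stable under $T_p$. Lift the characteristic polynomial of $T_p$ on it to a monic polynomial $\Psi_1$ over $R$, and put $g_1:=\Psi_1(T)f_0$. Then $\Sh_t^*(U^4g_1)\equiv0\pmod\ell$ for all $t$. Hence $U^4g_1\equiv0\pmod\ell$.

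\emph{Step 2: reduction to $\alpha=1$.} The product $g_1\vartheta^\ell$ has integral weight. The form $T_\ell(g_1\vartheta^\ell)/\vartheta$ has weight $k+\frac{\ell-1}2$ on $\Gamma_0(N)$ with a character, and it is congruent to $Ug_1$ modulo $\ell$. The order of $\vartheta|\gamma$ depends only on whether the lower left entry of $\gamma$ is $\equiv2\pmod4$. So by \eqref{hecke}, the order of our form modulo $\ell$ at $\gamma$ is that of $U(\overline g_1|\gamma_\ell)$, which is positive. Thus $Ug_1$ is congruent modulo $\ell$ to a cusp form $G$ of weight $k+\frac{\ell-1}2$.

The lifts $\Sh_tG$ have weight $2\kappa+\ell-1$. By Step 1, their reductions lie in the kernel of $U^2$ on $\overline A_1$. This kernel is stable under $T_p$, and has dimension at most $4s$ by Corollary \ref{count}. So $\Psi_2(T)G\equiv0\pmod\ell$ for a monic $\Psi_2$ of degree at most $4s$. Since $\leg\ell p=\leg p\ell\equiv p^{(\ell-1)/2}\pmod\ell$, formula \eqref{Tp2} shows that, modulo $\ell$, the operator $U$ carries $T$ in weight $k$ to $T$ in weight $k+\frac{\ell-1}2$. Hence the reduction $g$ of $\Psi_2(T)\Psi_1(T)f_0$ satisfies
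\[
Ug=0,\qquad g=\sum_ix_i\overline f_i\quad\text{with the $x_i\in\overline{\mathbb F}_\ell$ not all zero}.
\]

\emph{Step 3: the case $\alpha=1$.} The argument here is that of \cite{Choi} and \cite[Section 2.1]{Wang2}. Apply Lemma \ref{cycle}(2) to $g\vartheta^{-\ell}$, which has integral weight $k-\ell/2$. It shows that
\[
h:=\theta^{1-k+\ell/2}g
\]
is a form of weight $3-k$ modulo $\ell$, with $P(h)\le P(g)$. Choose an integer $m$ exceeding every $P(f_i)$. Then $\Delta^m\vartheta h$ is holomorphic, of a fixed integral weight. So $h=\sum_jy_j\overline h_j$, where the $h_j$ are finitely many forms of weight $3-k$ with algebraic coefficients, independent of $\ell$.

We have $2(1-k+\ell/2)\equiv3-2k\pmod{\ell-1}$. So the coefficients $b(n)$ of $g$ and $c(n)$ of $h$ satisfy
\[
c(n)^2=n^{3-2k}b(n)^2\qquad(n>0).
\]
This is the reduction of a fixed system of polynomial equations in the $x_i$ and $y_j$ over a number field. Every nontrivial complex combination of the $f_i$ has a pole. By Lemma \ref{bessel}, every complex solution of the system therefore has all $x_i=0$. By the Nullstellensatz, a power of each $x_i$ is a combination of finitely many of the equations. These identities persist modulo all large primes, and force $x_i=0$ for all $i$. This contradiction completes the proof of Theorem \ref{main}. \qed

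\section{Proof of Theorem \ref{GH}}\label{proofGH}

Take $N=48$. The function
\[
F:=\frac{\eta(2\tau)}{\eta(\tau)}=\sum_{n\ge0}Q(n)q^{n+1/24}
\]
has weight $0$ on $\Gamma_0(2)$, with a character $\nu$ of order $24$ and level $48$. Its only pole is at $[0]$, and $P(F)=1/48$. Let $a$ run over the integers in $(0,24)$ prime to $6$, and let $M_w(a)\subseteq M_w$ consist of the forms on $\Gamma_0(2)$ with character $\nu^a$. By \eqref{hecke}, $T_m$ carries the character $\nu^a$ to $\nu^{am}$. We normalize $T_m$ so that it becomes the usual operator for $\Gamma_0(1152)$ and the character $\leg2\cdot$ under $\tau\mapsto24\tau$.

The form $g_a:=F^a\eta(\tau)^{16}/\eta(2\tau)^8$ has weight $4$. Its orders in the local variables at the two cusps are $a/24$ and $1-a/24$. Hence $M_w(a)=g_aM_{w-4}(\Gamma_0(2))$, and the same holds modulo $\ell$. From
\[
g_1=q^{1/24}\bigl(1-15q+97q^2-350q^3+770q^4-1133q^5+\cdots\bigr)
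\]
we read off
\begin{equation}\label{eigen}
T_5g_1=-140\,g_5,\qquad T_7g_1=440\,g_7,\qquad T_{11}g_1=-11\cdot224\,g_{11},\qquad T_{25}g_1=-15\,g_1 .
\end{equation}
The operator $T_{25}$ commutes with $T_5$, $T_7$, $T_{11}$, and with the Fricke involution, which exchanges $g_a$ and $g_{24-a}$ up to scalars. So $T_{25}g_a=-15g_a$ for every $a$.

\subsection{The primes $\ell\ge7$}

Suppose that $U^\alpha F\equiv0\pmod\ell$. We work modulo $\ell$ throughout. Let $\mathcal W$ be the direct sum over $a$ of the spaces of forms of weight $2$ and character $\nu^a$, restricted to the supersingular points. We first show that
\begin{equation}\label{single}
\text{$-15/25$ is the only eigenvalue of $T_{25}$ on $\mathcal W$.}
\end{equation}

The series $UF=T_\ell(FE)$ lies in $\mathcal V:=\bigoplus_a\overline M_{\ell-1}(a)$. Let $g\in\mathcal V$ satisfy $Ug=0$. Lemma \ref{cycle}(2), applied to $g\vartheta^{-2\ell}$, shows that $\theta^2g$ has weight $4$. So $\theta^2g$ is a combination of the $g_a$. Since $T_{25}\theta=25\,\theta T_{25}$, and $\theta$ is injective on the kernel of $U$, the operator $Z:=T_{25}+15/25^2$ kills $g$. Hence $Z^\alpha$ kills the kernel of $U^\alpha$ on $\mathcal V$. It follows that $UZ^\alpha T_mF=0$ for all $m$ prime to $6\ell$. By Lemma \ref{cycle}(2) with $w=0$, the weight $2$ form $\theta Z^\alpha T_mF$ is divisible by the Hasse invariant. Therefore $(T_{25}+15/25)^\alpha$ kills the image of $\theta T_mF$ in $\mathcal W$.

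These images span $\mathcal W$. Indeed, $T_mF$ vanishes at $[\infty]$ and has pole order $m/48$. So it is a polynomial in $F$ of degree $m$, with all exponents $\equiv m\pmod{24}$. Also $\theta F^m=0$ when $\ell\mid m$. By induction, the span of the $\theta T_mF$ contains $F^{m-1}\theta F$ for every positive $m$ prime to $6\ell$. On the finite set of supersingular points, $F$ has finite order prime to $\ell$. So the image of this span contains $F^{m-1}\theta F$ for every integer $m$ prime to $6$. Since $F^{24}$ is a Hauptmodul for $\Gamma_0(2)$, these forms span all forms of weight $2$ with the characters $\nu^a$. This proves \eqref{single}.

We now compute the trace by Eichler's method (see \cite[Section 1]{Gross}). Let $\psi$ be the average over $a$ of the characters of $\SL_2(\Z/48\Z)$ induced from $\nu^a$. It is invariant under conjugation by $\mathrm{GL}_2(\Z/48\Z)$. For $m\in\{1,5\}$, the operator $\leg2mm^2T_{m^2}$ is the sum of the pullbacks along the isogenies $\phi$ of degree $m^2$, with the level structure transported by $\phi/m$. Only endomorphisms contribute to its trace on $\mathcal W$. So one eighth of this trace is
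\[
\tau_m:=\sum_{\mathcal E}\frac1{|\operatorname{Aut}\mathcal E|}\sum_{\substack{\phi\in\operatorname{End}\mathcal E\\ \deg\phi=m^2}}(\phi^*)^2\,\psi(\phi/m).
\]
Here $\mathcal E$ runs over the supersingular curves, and $\phi^*$ is the scalar by which $\phi$ acts on differentials. If $\phi$ has trace $t$, the mean of $(\phi^*)^2$ over $\phi$ and its dual is $(t^2-2m^2)/2$. Eichler's mass formula and his count of optimal embeddings now give
\[
\tau_m=\frac{\ell-1}4m^2+\sum_{|t|<2m}\frac{t^2-2m^2}4\left(1-\leg{t^2-4m^2}{\ell}\right)K_m(t),\qquad K_m(t):=\sum_Dh'(D)\,\psi(\gamma_{t,D}/m).
\]
In the last sum, $D$ runs over the discriminants $(t^2-4m^2)/u^2$, and $h'(D)$ is the class number divided by half the number of units. The matrix $\gamma_{t,D}$ describes an element of trace $t$ and norm $m^2$ acting on the order of discriminant $D$. Every $u$ that occurs is at most $5$, and so is prime to $\ell$.

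By Section \ref{appen}, the nonzero values are
\[
K_1(0)=\tfrac12,\qquad K_5(0)=\tfrac52,\qquad K_5(\pm2)=-1,\qquad K_5(\pm6)=-\tfrac12,\qquad K_5(\pm8)=\tfrac12 .
\]
Consequently
\[
4\tau_1\equiv-2+\leg{-1}\ell,\qquad4\tau_5\equiv-30+97\leg{-1}\ell-92\leg{-6}\ell\pmod\ell .
\]
On the other hand, \eqref{single} gives $\tau_5\equiv15\tau_1$. Together these yield
\[
41\equiv46\leg6\ell\pmod\ell .
\]
If $\leg6\ell=1$, then $\ell=5$. If $\leg6\ell=-1$, then $\ell\mid87$, so $\ell=29$; but $6\equiv8^2\pmod{29}$. Thus no prime $\ell\ge7$ is possible, and (1) is proved.

\subsection{The prime $11$}

Take $\ell=11$ and $k=0$. The order of $\SL_2(\Z/48\Z)$ is prime to $11$, so the projector onto the character $\nu$ acts on $L$. Let $L(1)$ be its image. By Lemma \ref{dwork} and \eqref{hecke}, $L(1)$ contains $U^2F$ and is stable under $U^2$. Reduction modulo $11$ maps $L(1)$ onto the plane $\overline M_{10}(1)$. As in Section \ref{action}, $U$ maps the kernel $L(1)\cap L'$ into $11L$. So the limit of $U^{n!}$ gives a decomposition $L(1)=L^{\mathrm o}\oplus L^+$. Here $L^{\mathrm o}/11L^{\mathrm o}$ is the part of $\overline M_{10}(1)$ on which $U^2$ is invertible, and $L^+$ reduces onto the part on which $U^2$ is nilpotent.

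By (1), the invertible part is not zero. By \eqref{eigen}, $Ug_1\equiv0\pmod{11}$. Lemma \ref{cycle}(2), applied to $g_1\vartheta^{-22}$, shows that $\theta^8\overline g_1$ is a nonzero element of $\overline M_{10}(1)$. It is killed by $U$. So both parts are lines, and $U$ vanishes on the second.

It follows that $U^2$ acts on $L^{\mathrm o}$ by a unit $\lambda$. This unit lies in $\Z_{11}$, because the spaces $M_w(1)$ have bases over $\Z_{11}$. It also follows that $UL^+\subseteq L'$, and hence that $U^2L^+\subseteq11L^+$. Since $(U^2-\lambda)U^2F\in L^+$, we obtain for all $j\ge1$
\[
U^{2j}(U^2-\lambda)F\equiv0\pmod{11^{j-1}},\qquad U^{2j+1}(U^2-\lambda)F\equiv0\pmod{11^j}.
\]
As $121(24n+1)=24(121n+5)+1$, this is statement (2). \qed

\section{Conclusion}\label{concl}

Theorem \ref{main} does not exclude families at infinitely many primes whose rates tend to zero. We expect that these do not occur.

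\begin{conjecture}\label{conj}
For $f$ as in Theorem \ref{main}, and for all but finitely many $\ell$, we have $\beta_\ell(\alpha)=0$ for every $\alpha$.
\end{conjecture}

Theorem \ref{GH}(1) proves this for $Q(n)$, but we have not proved it in general. In integral weight, Theorem \ref{main} shows that a counterexample at $\ell$ would stay invisible until $\alpha\gg\ell$. It would therefore require a nilpotent Jordan block of $U$, in weight $k+\ell-1$, of size proportional to $\ell$. The trace argument of Section \ref{proofGH} rules out such a block for $Q(n)$. For a general form, the same argument would require the nonvanishing of sums of class numbers twisted by arbitrary Legendre symbols.

It would also be of interest to obtain the bound $\beta_\ell(\alpha)\ll\alpha/\ell$ in half-integral weight. The obstacle is that $T_{n^2}$ multiplies pole orders by $n^2$, so far fewer Hecke translates are visibly independent.

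\section{Appendix}\label{appen}

We evaluate $\psi$. The character $\nu^8$ is the restriction of the cubic character of $\eta^8$, and the transformation law of $\eta$ gives
\[
\nu^3\mat abcd=\leg2d\exp\left(\frac{2\pi i\,d(b+c/2)}8\right).
\]
Let $\epsilon(x)$ be $1$ if $x\equiv0\pmod8$, be $-1$ if $x\equiv4\pmod8$, and be $0$ otherwise. For an integer matrix $\gamma$ of determinant $m^2$ we have $\psi(\gamma/m)=\psi_2\psi_3$, where:
\begin{itemize}
\item $\psi_3=1$ if $\gamma$ is scalar or has trace zero modulo $3$, and $\psi_3=-\frac12$ otherwise;
\item $\psi_2$ is the sum of $\leg2{md}\epsilon(b+c/2)$ over those conjugates $\mat abcd$ of $\gamma$, by the three coset representatives of $\Gamma_0(2)$, which have $c$ even.
\end{itemize}
If $t$ is odd, no conjugate has $c$ even, so $\psi=0$. The value is unchanged under $t\mapsto-t$. For $m=1$ and $t=0$, the matrix $\mat{-1}1{-2}1$ gives $\psi=1$. For $m=5$ the values are as follows.
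\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|r|c|c|r|r}
t&D&(a,b,c,d)\text{ for }\gamma_{t,D}&h'(D)&\psi_2&\psi_3\\\hline
0&-100&(-1,1,-26,1)&2&1&1\\
0&-4&(-5,5,-10,5)&1/2&1&1\\
2&-96&(1,1,-24,1)&4&0&-1/2\\
2&-24&(1,2,-12,1)&2&1&-1/2\\
4&-84&(3,1,-22,1)&4&0&-1/2\\
6&-64&(5,1,-20,1)&2&0&1\\
6&-16&(3,2,-8,3)&1&0&1\\
6&-4&(7,4,-8,-1)&1/2&-1&1\\
8&-36&(7,1,-18,1)&2&-1&-1/2\\
8&-4&(7,3,-6,1)&1/2&-1&1
\end{array}
\]
As a check, insert these values in the Eichler--Selberg formula over $\mathbb C$. The average trace of $T_{25}$ on $M_w(a)$ comes out as $0$, $-15$, $9$ for $w=2,4,6$. This agrees with $M_2(a)=0$, with \eqref{eigen}, and with the expansion $\bigl(2E_2(2\tau)-E_2(\tau)\bigr)g_1=q^{1/24}(1+9q+\cdots)$.

\begin{thebibliography}{99}

\bibitem{AB} S.~Ahlgren and M.~Boylan, \emph{Arithmetic properties of the partition function}, Invent. Math. \textbf{153} (2003), 487--502.

\bibitem{Atkin} A.~O.~L.~Atkin, \emph{Proof of a conjecture of Ramanujan}, Glasgow Math. J. \textbf{8} (1967), 14--32.

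\bibitem{BS} K.~Banerjee and N.~A.~Smoot, \emph{On a problem of Gordon and Hughes: the 11-adic properties of meromorphic modular functions on $\mathrm X_0(22)$}, arXiv:2611.09681.

\bibitem{BP} J.~Bergdall and R.~Pollack, \emph{A remark on non-integral $p$-adic slopes for modular forms}, arXiv:1611.01497.

\bibitem{BW} M.~Boylan and J.~Webb, \emph{The partition function modulo prime powers}, Trans. Amer. Math. Soc. \textbf{365} (2013), 2169--2206.

\bibitem{BG} K.~Buzzard and T.~Gee, \emph{Explicit reduction modulo $p$ of certain two-dimensional crystalline representations}, Int. Math. Res. Not. (2009), 2303--2317.

\bibitem{Choi} D.~Choi, \emph{Congruences involving arithmetic progressions for weakly holomorphic modular forms}, Adv. Math. \textbf{294} (2016), 489--516.

\bibitem{DR} P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. \textbf{349} (1973), 143--316.

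\bibitem{Dewar} M.~Dewar, \emph{Non-existence of Ramanujan congruences in modular forms of level four}, Canad. J. Math. \textbf{63} (2011), 1284--1306.

\bibitem{FKO} A.~Folsom, Z.~Kent, and K.~Ono, \emph{$\ell$-adic properties of the partition function} (with an appendix by N.~Ramsey), Adv. Math. \textbf{229} (2012), 1586--1609.

\bibitem{Gordon} B.~Gordon and K.~Hughes, \emph{Ramanujan congruences for $q(n)$}, Lecture Notes in Math. \textbf{899} (1981), 333--359.

\bibitem{Gross} B.~Gross, \emph{Heights and the special values of $L$-series}, CMS Conf. Proc. \textbf{7} (1987), 115--187.

\bibitem{Jochnowitz} N.~Jochnowitz, \emph{A study of the local components of the Hecke algebra mod $l$}, Trans. Amer. Math. Soc. \textbf{270} (1982), 253--267.

\bibitem{Katz1} N.~Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. \textbf{350} (1973), 69--190.

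\bibitem{Katz2} N.~Katz, \emph{A result on modular forms in characteristic $p$}, Lecture Notes in Math. \textbf{601} (1977), 53--61.

\bibitem{KO} I.~Kiming and J.~Olsson, \emph{Congruences like Ramanujan's for powers of the partition function}, Arch. Math. \textbf{59} (1992), 348--360.

\bibitem{Niwa} S.~Niwa, \emph{Modular forms of half integral weight and the integral of certain theta-functions}, Nagoya Math. J. \textbf{56} (1975), 147--161.

\bibitem{Ramanujan} S.~Ramanujan, \emph{Congruence properties of partitions}, Proc. London Math. Soc. (2) \textbf{18} (1920), Records for 13 March 1919.

\bibitem{Ramsey} N.~Ramsey, \emph{The overconvergent Shimura lifting}, arXiv:0906.3255.

\bibitem{Rodseth} {\O}.~R{\o}dseth, \emph{Congruence properties of the partition functions $q(n)$ and $q_0(n)$}, {\AA}rbok Univ. Bergen Mat.-Natur. Ser. (1969), no.~13.

\bibitem{Serre} J.-P.~Serre, \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, Lecture Notes in Math. \textbf{350} (1973), 191--268.

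\bibitem{Shimura} G.~Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. (2) \textbf{97} (1973), 440--481.

\bibitem{Sinick} J.~Sinick, \emph{Ramanujan congruences for a class of eta quotients}, Int. J. Number Theory \textbf{6} (2010), 835--847.

\bibitem{Wang1} W.~Wang, \emph{Divisibility of Fourier coefficients and the $U_p$-operator on weakly holomorphic modular forms}, arXiv:2612.46162.

\bibitem{Wang2} W.~Wang, \emph{A classification of simple congruences for modular and mock modular forms of weights $1/2$ and $3/2$}, arXiv:2612.08983.

\bibitem{Watson} G.~N.~Watson, \emph{Ramanujans Vermutung \"uber Zerf\"allungsanzahlen}, J. Reine Angew. Math. \textbf{179} (1938), 97--128.

\bibitem{Zuckerman} H.~Zuckerman, \emph{On the coefficients of certain modular forms belonging to subgroups of the modular group}, Trans. Amer. Math. Soc. \textbf{45} (1939), 298--321.

\end{thebibliography}
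\end{document}
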